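\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Multipoint series of $\CP^1$, $\CP^1\times\CP^1$ and $\CP^2$ in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
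\maketitle

\section{Introduction}

The degree 0 descendent invariants of $\CP^1$ may be summed over all genera in closed form, for any number of marked points (Getzler, Okounkov and Pandharipande \cite{GOP}). In this paper, we prove a formula for the equivariant multipoint series of $\CP^1\times\CP^1$, of $\CP^2$, and of the blow-up of $\CP^2$ at a point. It holds in every degree, with arbitrary insertions and an arbitrary Hodge class $\lambda_i$. The fibre classes of $\CP^1\times\CP^1$ give the multipoint series of $\CP^1$ in all degrees with two arbitrary Hodge classes. The series of \cite{GOP} are the two leading coefficients of a specialization of the degree 0 term.

Let $\Sigma$ be $\CP^2$ or a Hirzebruch surface $\mathbb F_k$ with $k\in\{0,1\}$. The toric divisors of $\mathbb F_k$ are the fibres $D_+,D_-$ and the sections $D_0,D_\infty$, with $D_0^2=k$. We obtain $\CP^2$ from $\mathbb F_1$ by contracting $D_\infty$ to a point $o$; in this case, put $k=1$ and $D_\infty=0$. We work equivariantly for the two-dimensional torus. By homogeneity, we may set the equivariant constant $D_+-D_-$ equal to $1$. The remaining parameter $t$, the weight of $D_0$ at $D_0\cap D_+$, is an indeterminate.

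Let $\Lambda(c)=\sum_i(-1)^ic^{g-i}\lambda_i$. Given fixed points $p_1,\dots,p_n$ and a curve class $d$, define the multipoint series
$$
\CF^d[z_1,\dots,z_n]=\sum_{g=0}^\infty(-\eps^2)^g\int_{[\Mbar_{g,n}(\Sigma,d)]^{\mathrm{vir}}}\Lambda(c)\prod_{i=1}^n\frac{\ev_i^*[p_i]}{1-z_i\psi_i}.
$$
When $d=0$, we add the unstable term $z_1^{-2}$ if $n=1$, and $(z_1+z_2)^{-1}\int_\Sigma[p_1][p_2]$ if $n=2$. The classes of the fixed points span the localized cohomology, so these series determine all descendent invariants of $\Sigma$. We write
$$
S(y)=\frac{\sinh(y/2)}{y/2},\qquad (a)_j=\frac{\Gamma(a+j)}{\Gamma(a)}\quad(j\in\mathbb Z).
$$

A \emph{configuration} $C$ is a finite set of unit intervals in general position in $\R$. It consists of $N_+$ \emph{rods}, with centres $\xi_i$, and $N_-$ \emph{antirods}, with centres $\eta_i$. Let $\nu^+(y)$ and $\nu^-(y)$ be the numbers of rods and antirods containing $y$, and let $\nu=\nu^+-\nu^-$. Call $C$ \emph{thin} if $\nu$ takes only the values $0$ and $1$. Let $\chi(y)$ be the sign of $y$ if $|y|<1$, and $0$ otherwise, and put
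\begin{align*}
\sigma(C,C')&=\sum_{\xi\in C,\,\xi'\in C'}\chi(\xi-\xi')-\sum_{\eta\in C,\,\eta'\in C'}\chi(\eta-\eta'),\\
w(C)&=\sum_{h\ge1}\frac{(-1)^{h-1}}{h}\sum_{C=C_1\sqcup\dots\sqcup C_h}\exp\Bigl(\pi\ii c\sum_{u<v}\sigma(C_u,C_v)\Bigr),\\
\Delta(C)&=\prod_{i<i'}\bigl(1-(\xi_i-\xi_{i'})^{-2}\bigr)^{c}\prod_{i<i'}\bigl(1-(\eta_i-\eta_{i'})^{-2}\bigr)^{-c}.
\end{align*}
The sum defining $w$ is over ordered partitions of $C$ into nonempty thin parts. Suppose that $N_+>N_-$, and that $c$ is small and negative. If $F$ is a polynomial in the moments $\int y^r\nu^\pm\,dy$, let
\begin{equation}\label{average}
\E_{N_+,N_-}[F]=\int F\,w\,|\Delta|\Big/\int w\,|\Delta|,
\end{equation}
where both integrals are over the hyperplane $\sum\xi_i=\sum\eta_i$. By Proposition~\ref{poly}, this is a polynomial in $N_+$, $N_-$, $(N_+-N_-)^{-1}$ and $c$. We use that polynomial to define the average for all values of the parameters.

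Let
$$
\hat\nu^\pm(r)=\int e^{r\eps y}\nu^\pm\,dy,\qquad
W=\frac{c\eps^2}{2}\sum_{s=\pm}s\iint(\log S)''(\eps y-\eps y')\,\nu^s(y)\nu^s(y')\,dy\,dy',
$$
and $\hat\nu=\hat\nu^+-\hat\nu^-$. These are power series in $\eps$ whose coefficients are polynomials in the moments. Let $\jj=(j_+,j_-,j_0,j_\infty)$ be an integer vector, indexed by the toric divisors $D$, such that $j_+=j_-$; if $\Sigma=\CP^2$, we also require $j_\infty=0$. For a fixed point $p$, put $N_D=zD|_p+j_D$, so that $N_+-N_-=z$, and define
$$
I_\jj(p,z,x)=x^{j_0-j_\infty-kj_-}\prod_D\frac{z^{j_D}}{(1+zD|_p)_{j_D}}\cdot
\Bigl(\frac{\hat\nu(1)}z\Bigr)^{N_0}\Bigl(\frac{\hat\nu(-1)}z\Bigr)^{N_\infty}e^{W-k\eps\int y\nu^-dy}.
$$
We attach one configuration to each marked point, and for $i<i'$, we let
$$
K_{ii'}=\exp\Bigl(-c\eps^2\sum_{s=\pm}\sum_{r=1}^\infty s\,r\,(x_{i'}/x_i)^r\,\hat\nu_i^s(-r)\,\hat\nu^s_{i'}(r)\Bigr).
$$

\begin{theorem}\label{main}
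Number the points so that $p_1,\dots,p_{n_0}$ are those which lie on $D_0$. Then
$$
\CF^d[z_1,\dots,z_n]=\frac{(-c\eps^2)^{1-n}}{(z_1\cdots z_n)^2}\sum_{\jj_1+\dots+\jj_n=(D\cdot d)_D}[x_1^0\cdots x_n^0]\;
\E\Bigl[\prod_{i=1}^nI_{\jj_i}(p_i,z_i,x_i)\sum_\Gamma\prod_{ii'\in\Gamma}(K_{ii'}-1)\Bigr].
$$
Here $\Gamma$ runs over the connected simple graphs on $\{1,\dots,n\}$, and the $n$ configurations are averaged independently, each with its own $N_\pm$. Both sides are expanded as Laurent series in the region $|z_1|\ll\dots\ll|z_{n_0}|\ll1$, $|z_n|\ll\dots\ll|z_{n_0+1}|\ll1$. Each coefficient on the right is a finite sum.
\end{theorem}

To recover $\CP^1$, take $k=0$, a multiple $d$ of the fibre, and points $p_i\in D_+$. The series $\CF^d$ then consists of integrals of $\Lambda(1)\Lambda(c)$ over the moduli spaces of maps to $\CP^1$. If $c=-1$, Mumford's relation gives $\Lambda(1)\Lambda(-1)=(-1)^g$. If also $d=0$ and $n_0=n$, then
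\begin{equation}\label{old}
\CF^0[z_1,\dots,z_n]=t^{n-1}\sum_{h\ge0}(-t)^h\sum_g(-\eps^2)^g\int_{\Mbar_{g,n}}\frac{\lambda_{g-h}}{\prod_i(1-z_i\psi_i)}.
\end{equation}
The main theorem of \cite{GOP} evaluates, in a different form, the terms $h=0$ and $h=1$.

Several other cases of Theorem~\ref{main} have counterparts in the literature. For fibre classes and $c=-1$, it is a form of the operator formula of Okounkov and Pandharipande \cite{OP}, from whom we take the idea of interpolating from integral values of $tz$. In degree 0, the series consist of triple Hodge integrals; see \cite{LLZ} for Calabi-Yau weights and \cite{GPS} for further evaluations. For $n=1$ and $\eps=0$, the formula is Givental's mirror formula \cite{G1}. In each fixed genus, the invariants are given by Givental's sum over stable graphs \cite{G2}, and logarithmic descendent invariants with the class $\lambda_g$ have a tropical description \cite{KSU}. What we add is a formula for all genera at once in the classes which are not multiples of the fibre, including all degrees of $\CP^2$. We do not treat other toric surfaces.

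The proof uses a Fock space description of ruled surfaces, as in Cooper and Pandharipande \cite{CP}, and differential equations for rubber integrals, as in \cite{MOOP}. We solve these equations by integrals of screening operators. This is modelled on the nonlocal integrals of motion of \cite{BLZ} and \cite{FKSW}, and on the matrix model of \cite{KKN}. The weight $w$ was suggested by chromatic quasisymmetric functions \cite{SW}, and equation \eqref{loop} is an analogue of the recursion of Buryak and Rossi \cite{BR}.

\section{Rubber series}

Let $B\cong D_0$ be the base of the ruling. Its fixed points $s=\pm$ have tangent weights $\pm1$, and the corresponding idempotents are $1_s=s[s]$. Introduce operators $\alpha^s_r$, $r\ne0$, with
$$
[\alpha^s_r,\alpha^{s'}_{r'}]=-sc\,r\,\delta_{s,s'}\delta_{r+r',0}.
$$
They act on the Fock space of polynomials in the $\alpha^\pm_{-r}$, $r>0$. This space has a bilinear form with $(1,1)=1$ and $(\alpha_r^s)^*=\alpha^s_{-r}$. Let $L^s$ be the grading operator which assigns degree $r$ to $\alpha^s_{-r}$ and degree $0$ to $\alpha^{-s}_{-r}$.

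We form generating series of possibly disconnected maps to surfaces relative to copies of $B$, without unmarked contracted components. A connected component of genus $g$ with $\ell$ marked and relative points has weight
$$
(-1)^g\eps^{2g-2+\ell}\Lambda(c)/(-c).
$$
A relative point of multiplicity $r$ carries the insertion $\sum_s1_s\alpha^s_{-r}$ on an outgoing divisor, and $\sum_s1_s\alpha_r^s$ on an incoming one. Products are normally ordered, and trivial cylinders are omitted. Since each loop in a dual graph contributes a factor $c$ to $\Lambda(c)$, gluing in the degeneration formula \cite{Li} is composition of operators.

Let $\omega$ be the class of an equivariant line bundle on $B$. Denote its weights by $\omega_\pm$, where $\omega_+=\pm t$. Until Section~5, its degree $k=\omega_+-\omega_-$ may be any integer. Consider the rubber which is attached to a relative divisor with normal bundle $\omega$, and let $\e$ be the equivariant class of the line bundle which smooths the attachment. The rubber contribution to the relative localization formula \cite{GV} is the operator
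$$
\Psi=1+\langle\e^{-1}\rangle.
$$
Here $\langle\ \rangle$ denotes the generating series of rubber integrals, in which a map of degree $\beta$ over $B$ has weight $Q^\beta$. Let
\begin{align*}
M_s&=-\frac sc\Bigl(\frac16\sum_{r+r'+r''=0}\no{\alpha^s_r\alpha^s_{r'}\alpha^s_{r''}}+(s+c)\sum_{r>0}\Bigl(\frac r2\coth\frac{r\eps}2-\frac1\eps\Bigr)\alpha^s_{-r}\alpha^s_r\Bigr),\\
R&=-\frac1{c\eps^2}\,[x^k]\,\no{\exp\Bigl(\eps\sum_{r\ne0}S(r\eps)(\alpha^+_{-r}-\alpha^-_{-r})x^r\Bigr)}.
\end{align*}
Up to normalization and a multiple of $L^s$, the operator $M_s$ is that of Bryan and Pandharipande \cite{BP}.

\begin{proposition}\label{rubber}
At $Q=0$, we have $\Psi=1+O(\eps)$ and
\begin{equation}\label{epseq}
\p_\eps\Psi=(M_+/\omega_++M_-/\omega_-)\Psi.
\end{equation}
For all $Q$ and for $s=\pm$, we have
\begin{equation}\label{Qeq}
\omega_s\,Q\p_Q\Psi-s[L^s,\Psi]=QR\,\Psi.
\end{equation}
\end{proposition}

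\begin{proof}
We use the rubber calculus of Maulik and Pandharipande \cite[\S1.5]{MP}. Add a marked point, not counted in the exponent of $\eps$, with the insertion $\tau_j(\gamma)=\psi^j\ev^*\gamma$. Then $\e=\ev^*\omega-\mathsf D$, where $\mathsf D$ is the divisor on which the target breaks between the incoming end and the marked point. Splitting along $\mathsf D$ gives
\begin{equation}\label{trr}
\langle\tau_j(\omega\gamma)\,\e^{-1}\rangle=\langle\tau_j(\gamma)\rangle\,\Psi.
\end{equation}
If $\pi$ forgets the marked point, then $\e=\pi^*\e-\sum_ir_i\mathsf D_i$. Here $\mathsf D_i$ is the section on which the point has bubbled off at the $i$th incoming relative point, of multiplicity $r_i$. On $\mathsf D_i$, we have $\e=\ev^*\omega$ and $\psi=0$. Hence
\begin{equation}\label{forget}
\langle\tau_1(1)\,\e^{-1}\rangle=\eps\p_\eps\Psi,\qquad
\langle\tau_0(\omega[s])\,\e^{-1}\rangle=\omega_sQ\p_Q\Psi+s\,\Psi L^s.
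\end{equation}

By rigidification, $\langle\tau_j(\gamma)\rangle$ is a series of invariants of the rigid ruled surface relative to both sections, so it factors over connected components. An unmarked component has virtual dimension $g-1+\ell+2\beta$. The image of $\Lambda(c)$ on $B^\ell$ therefore vanishes unless $\beta=0$. In that case, we integrate $\Lambda(s)\Lambda(c)$ over a cycle of dimension $2g-2+\ell$, with $\ell\ge2$. Since $\lambda_g^2=0$ for $g>0$, only trivial cylinders survive. It remains to evaluate the marked component, from which we remove the marked point by the dilaton or divisor equation.

If $\beta=0$, we integrate $s\Lambda(s)\Lambda(c)$ over a double ramification cycle, of dimension $2g-3+\ell$. Only the cases $(g,\ell)=(0,3)$ and $\ell=2$ contribute. The second is given by the formula (\cite{BP}, \cite{CMW})
$$
-\sum_{g\ge1}(-\eps^2)^g\int_{\mathrm{DR}_g(r,-r)}\lambda_g\lambda_{g-1}=\log S(r\eps).
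$$
Thus $\langle\tau_1(1_s)\rangle=\eps M_s$ at $Q=0$. Taking $j=1$ and $\gamma=\omega^{-1}$ in \eqref{trr}, we obtain \eqref{epseq}.

The degree 0 part of $\langle\tau_0([s])\rangle$ comes from marked cylinders, and equals $sL^s$. For $\beta>0$, the unmarked rubber has dimension $g-2+\ell+2\beta$. Thus only $\beta=1$ contributes, and the image of $\Lambda(c)$ is a rational multiple of $[B^\ell]$. This multiple is the vertex of the refined floor diagrams of Bousseau \cite{B}: if the relative multiplicities are $r_1,\dots,r_\ell$, then
$$
\sum_{g\ge0}\eps^{2g}\int\lambda_g\prod_{i=1}^\ell\ev_i^*[\mathrm{pt}]=\prod_{i=1}^\ell S(r_i\eps).
$$
Therefore $\langle\tau_0([s])\rangle=sL^s+QR$, and \eqref{Qeq} follows from \eqref{trr} and \eqref{forget}.
\end{proof}

\section{Calculation of $\E$}

We now allow intervals $[a_i,b_i]$ with arbitrary centres $X_i$ and lengths $\delta_i$. Rods have sign $+$, and antirods have sign $-$. Let $P^s(f)=\sum(f(b_i)-f(a_i))$, summed over the intervals of sign $s$, and let $\PP$ be the ring of polynomials in the variables $P^s_r=P^s(y^r)=r\int y^{r-1}\nu^s\,dy$, $r\ge1$. Denote by $\DD_s$ the derivation of $\PP$ which translates the intervals of sign $s$. Put
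$$
\Theta=\prod_i\delta_i^{-1}\prod_{s=\pm}\ \prod_{i<i'\text{ of sign }s}\biggl(\frac{(b_i-a_{i'})(a_i-b_{i'})}{(b_i-b_{i'})(a_i-a_{i'})}\biggr)^{sc}.
$$
This equals $\Delta$ when all lengths are $1$.

Write $f[y,y']=(f(y)-f(y'))/(y-y')$. Let $\CL_s$ be the second order differential operator in the variables $P^s_r$ such that $\CL_s1=0$ and, with $P=P^s$,
\begin{align*}
\CL_sP(f)&=(1+sc)\,P\Bigl(\Bigl(\frac{\p_y}2\coth\frac{\eps\p_y}2-\frac1\eps\Bigr)f'\Bigr)-\frac{sc}2\,(P\otimes P)\bigl(f'[y,y']\bigr),\\
\CL_s\bigl(P(f)P(\tilde f)\bigr)&=P(f)\,\CL_sP(\tilde f)+P(\tilde f)\,\CL_sP(f)+P(f'\tilde f').
\end{align*}
We write $\CL=\CL_+-\CL_-$.

\begin{lemma}\label{L}
On the locus where all lengths equal $\eps$, we have
$$
\sum_{i\text{ of sign }s}\p_{X_i}\p_{\delta_i}(\Theta F)=\Theta\,\CL_sF.
$$
\end{lemma}

\begin{proof}
Since $\p_X\p_\delta=\frac12(\p_b^2-\p_a^2)$, the second order parts agree. For $F=P(f)$, the terms containing derivatives of $F$ are $\Theta$ times
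$$
\sum_i\Bigl(\frac{f''(a_i)+f''(b_i)}2-f'[a_i,b_i]\Bigr)+sc\Bigl(\sum_{i\ne i'}f'[a_i,b_{i'}]-\sum_{i<i'}\bigl(f'[a_i,a_{i'}]+f'[b_i,b_{i'}]\bigr)\Bigr).
$$
Adding and subtracting the diagonal terms in the second bracket gives $\CL_sP(f)$.

It remains to check the case $F=1$. With $X_{ii'}=X_i-X_{i'}$, we have
$$
\p_{X_i}\log\Theta=sc\sum_{i'\ne i}f_1(X_{ii'}),\qquad
\p_{\delta_i}\log\Theta=-\frac1\eps+sc\sum_{i'\ne i}f_2(X_{ii'}),
$$
where $f_1(y)=2\eps^2/(y(y^2-\eps^2))$ is odd and $f_2(y)=-\eps/(y^2-\eps^2)$ is even. The terms involving two intervals cancel by parity. Those involving three are cyclic sums of
$$
f_1(X_{12})\bigl(f_2(X_{13})-f_2(X_{23})\bigr)=\frac{2\eps^3(X_1+X_2-2X_3)}{(X_{12}^2-\eps^2)(X_{13}^2-\eps^2)(X_{23}^2-\eps^2)},
$$
and so they vanish.
\end{proof}

Let $\Pi$ be a pair consisting of a rod and an antirod, both with centre $\zeta$ and length $\delta$. Then
\begin{equation}\label{ratio}
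\frac{\Theta(C\sqcup\Pi)}{\Theta(C)}=\delta^{-2}\exp\Bigl(-c\delta\int\frac{\nu(y)\,dy}{(\zeta-y)^2-\delta^2/4}\Bigr).
\end{equation}
Expanding at $\zeta=\infty$, define an operator on $\PP$ by
$$
(\CR_\delta F)(C)=-\frac1c\,[\zeta^{-1}]\,\frac{\Theta(C\sqcup\Pi)}{\Theta(C)}\,F(C\sqcup\Pi).
$$
It is polynomial in $c$. Let $\CR=\CR_\eps$ and $\CR'=\p_\delta\CR_\delta|_{\delta=\eps}$. Adding a pair does not change $\nu$. Hence $\CR$ and $\CR'$ commute with each other, and with multiplication by functions of $Y=\frac12(P_2^+-P_2^-)$.

In the next two lemmas, $\eps=1$ and all lengths are $1$. Fix an integer $m>0$, and write $N_+=m+\beta$ and $N_-=\beta$. For $F\in\PP e^{-Y^2}$, put
$$
J_\beta(F)=\Bigl(\frac{\sin\pi c}{\pi c}\Bigr)^\beta\frac1{N_+!\,N_-!}\int_{\R^{N_++N_-}}F\,w\,|\Delta|,\qquad J_{-1}=0.
$$
To see that this converges, let $\theta$ be the indicator function of the thin configurations. Then $w=\log\theta$ for the associative product
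$$
(f*f')(C)=\sum_{C=C_1\sqcup C_2}e^{\pi\ii c\sigma(C_1,C_2)}f(C_1)f'(C_2).
$$
Suppose that $C$ is the union of two nonempty parts which do not overlap one another. On subsets of $C$, the function $\theta$ is then the product of its two commuting restrictions to these parts. Its logarithm is the sum of their logarithms, so $w(C)=0$. Thus $w$ has bounded support modulo translation. By H\"older's inequality, $|\Delta|$ is locally integrable for small $c$, so $J_\beta$ is defined. Clearly $J_\beta(\DD_+F)=-J_\beta(\DD_-F)$.

\begin{lemma}\label{first}
$J_\beta(\DD_-F)=J_{\beta-1}(\CR F)$.
\end{lemma}

\begin{proof}
Translate all the antirods together. This does not change $\Delta$ or $\sigma$, and $\theta$ can jump only when an endpoint of an antirod passes an endpoint of a rod. If their centres differ by $1$, then $\nu$ has two consecutive steps in the same direction. A part containing both intervals is then thin on neither side of the wall.

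There remains the case in which a centre $\eta$ passes a centre $\xi$, at the point $\zeta$. Let $\Pi$ be this pair, and let $C'$ be a set of other intervals. Then
$$
\sigma(\Pi,C')=\nu_{C'}(\zeta-\tfrac12)-\nu_{C'}(\zeta+\tfrac12).
$$
For $\eta>\xi$, the configuration $C'\sqcup\Pi$ is thin if and only if $C'$ is thin and $\sigma(\Pi,C')=-1$. For $\eta<\xi$, the condition is that $C'$ is thin and $\sigma(\Pi,C')=1$. Hence $\theta$ jumps by
$$
-\frac{\sin\pi c\sigma(\Pi,C')}{\sin\pi c}\,\theta(C').
$$
The same formula holds with $w$ in place of $\theta$. Indeed, given an ordered partition of $C'$, put $\sigma_u=\sigma(\Pi,C_u)$. The sum over the part to which $\Pi$ is added telescopes:
$$
\sum_u\sin(\pi c\sigma_u)\exp\Bigl(\pi\ii c\Bigl(\sum_{v>u}\sigma_v-\sum_{v<u}\sigma_v\Bigr)\Bigr)=\sin\Bigl(\pi c\sum_u\sigma_u\Bigr).
$$
There are $N_+N_-$ choices of the pair. Integration by parts therefore expresses $J_\beta(\DD_-F)$ as the value of $J_{\beta-1}$ on
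$$
\int_\R\frac{\sin\pi c\sigma(\Pi,C')}{\pi c}\,\Bigl|\frac{\Delta(C'\sqcup\Pi)}{\Delta(C')}\Bigr|\,F(C'\sqcup\Pi)\,d\zeta.
$$
At $\zeta\pm\ii0$, the function \eqref{ratio} has phase $e^{\pm\pi\ii c\sigma(\Pi,C')}$. Collapsing a large circle onto the real axis, we see that this integral is $\CR F$.
\end{proof}

\begin{lemma}\label{second}
$J_\beta(\CL F)+J_{\beta-1}(\CR'F)=0$.
\end{lemma}

\begin{proof}
Denote the left-hand side by $T_\beta(F)$, and suppose first that $\beta=0$. Replace $F$ by $Fe^{-\tau P_3^+}$, which has Gaussian decay in horizontal strips. Since $w$ has bounded support modulo translation, we may let $\tau\to0^+$ at the end.

In a part $C_u$, let $d_i$ be the number of rods to the left of the $i$th rod which overlap it. Reading from the left, the first nonzero $d_i$ equals $1$. Therefore
$$
\theta(C_u)=\prod_i\frac{\sin\pi c(1-d_i)}{\sin\pi c}
=\prod_i\sum_{s_i=\pm}\frac{-s_ie^{-\pi\ii cs_i}}{2\ii\sin\pi c}\,e^{\pi\ii cs_id_i}.
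$$
It follows that $w|\Delta|$ is a linear combination, with constant coefficients, of the limits as $\vartheta\to0^+$ of the principal branch of $\Delta$ on the contours
$$
X_i=\xi_i+\ii\vartheta\bigl(s_i(2+\arctan\xi_i)-10u_i\bigr),\qquad\xi_i\in\R.
$$
Here $u_i$ is the index of the part containing the $i$th rod.

On such a contour, $X_{ii'}$ is real only when it is zero, and $|X_{ii'}\pm1|^{-1}$ grows at most polynomially. Since $c<0$, the function $\Delta$ is continuous and vanishes on the diagonals. Since $f_2$ is regular at $0$, the functions $\p_{\delta_i}(\Theta F)$ are continuous, with integrable derivatives. Lemma~\ref{L} now shows that the integral of $\Delta\,\CL F$ over the contour is zero. We may let $\vartheta\to0$ by dominated convergence, because $|X_{ii'}^2-1|^c\le|(\xi_i-\xi_{i'})^2-1|^c$. Thus $T_0=0$.

For the induction step, apply Lemma~\ref{L} to $C\sqcup\Pi$. Let $\xi,\eta$ be the centres and $\delta,\delta'$ the lengths of the two new intervals. The residue of a total derivative in $\zeta$ vanishes. Under the residue, we may therefore replace $\p_\xi\p_\delta-\p_\eta\p_{\delta'}$ by $-\p_\eta(\p_\delta+\p_{\delta'})$, which gives
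$$
\CR\CL-\CL\CR=\DD_-\CR'-\CR'\DD_-.
$$
The operators $\CL$ and $\DD_-$ commute. Using Lemma~\ref{first} twice, we find
$$
T_\beta\DD_-=J_{\beta-1}(\CR\CL+\CR'\DD_-)=J_{\beta-1}\CL\CR+J_{\beta-2}\CR\CR'=T_{\beta-1}\CR=0.
$$
By translation invariance, $T_\beta\DD_+=0$ as well. Moreover,
$$
T_\beta\bigl((P^s_1-N_s)F\bigr)=sJ_\beta(\DD_sF)+J_{\beta-1}(\CR F)=0,
$$
so we may set $P^s_1=N_s$. The derivation $N_-\DD_++N_+\DD_-$ then annihilates $Y$, is locally nilpotent on $\PP$, and takes $P_2^+$ to the nonzero constant $2N_+N_-$. It is therefore surjective on $\PP e^{-Y^2}$, and $T_\beta=0$.
\end{proof}

In the following proposition, all functions are evaluated on the configuration $X+\eps C$, where $C$ is the variable of integration in \eqref{average}. We write $\E=\E_{N_+,N_-}$, $\E'=\E_{N_+-1,N_--1}$ and $m=N_+-N_-$.

\begin{proposition}\label{poly}
The averages \eqref{average} are well defined, and are the values of unique elements of $\Q[N_+,N_-,m^{-1},c]$. They are invariant under the reflection $y\mapsto-y$, and under the substitution which exchanges the signs $\pm$ and replaces $c$ by $-c$. For $F\in\PP$, they satisfy
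\begin{align}
\E[\DD_-F]+\frac{N_-}m\,\p_X\E[F]&=\frac{N_+N_-}{m^2}\,\E'[\CR F],\label{transport}\\
\frac1m\,\p_X\Bigl(\p_\eps-\frac1\eps\Bigr)\E[F]&=\E[\CL F]+\frac{N_+N_-}{m^2}\,\E'[\CR'F].\label{loop}
\end{align}
\end{proposition}

\begin{proof}
If $\beta=0$ and $c=0$, then $w$ is the linear coefficient of the chromatic polynomial of the overlap graph. It has constant sign, and is nonzero when the graph is connected. Thus $\int w|\Delta|\ne0$ for $\beta=0$ and small $c$.

Apply the two lemmas to $FG(Y)$, where $G\in\Q[Y]e^{-Y^2}$. We have
$$
\DD_-(FG)=G\,\DD_-F-N_-G'F,\qquad \CL(FG)=G\,\CL F+G'\,\mathcal EF+YG''F,
$$
where $\mathcal E$ is the derivation with $\mathcal EP^s_r=rP^s_r$. On $X+\eps C$, it acts as $X\p_X+\eps\p_\eps$, and $Y=m\eps X$. Integrate by parts in $X$, and use that $G$ is arbitrary. This gives \eqref{transport} and \eqref{loop} at $\eps=1$ for the unnormalized averages defined by $J_\beta$ and $J_{\beta-1}$, without the factors $N_+N_-/m^2$. The choice $F=P_2^-/2$ in the first equation shows that the ratio of their total masses is $m^2/(N_+N_-)$. So all the masses are nonzero, and normalizing gives both equations at $\eps=1$. The general case follows by homogeneity.

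Assign weight $r-1$ to $P_r^s$. The averages of the monomials of weight $0$ are given by $P_1^s=N_s$. Every monomial with $\ell$ factors and weight $v>0$ equals $(\DD_++\DD_-)F$ for some $F$ with $\ell$ factors and weight $v+1$, since $\sum\p/\p y_i$ is surjective on polynomials in $\ell$ variables. At $X=0$ and $\eps=1$, the left-hand side of \eqref{loop} is $(\ell+v-1)/m$ times the average of this monomial.

Each term of $\CL F$ either has weight less than $v$, or has weight $v$ and $\ell-1$ factors. Similarly, $\CR_\delta F$ has weight at most $v$. Its terms of weight $v$ come from the part of \eqref{ratio} linear in $c$. Such a term, in which $h\ge1$ factors of $F$ are evaluated on $\Pi$, has $\ell-h+1$ factors and is proportional to $\delta^{h-1}$. The terms with $h=1$ are absent from $\CR'F$.

Thus \eqref{loop} determines the averages as elements of $\Q[N_\pm,m^{-1},c]$, by induction on $(v,\ell)$. Uniqueness follows from Zariski density, as does the validity of both equations for all values of the parameters. Exchanging the signs and negating $c$ changes the sign of each of $m$, $\CL$ and $\CR'$, and so preserves \eqref{loop}. Finally, reflection preserves $w$, as we see by reversing the order of the parts.
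\end{proof}

\section{Calculation of $\Psi\alpha^s_{-\mu}\Psi^{-1}$}

To a configuration of arbitrary intervals, we associate the vertex operator
$$
\Phi=\prod_{s=\pm}\exp\Bigl(\frac{sc}2\iint(\log S)''(y-y')\nu^s(y)\nu^s(y')\,dy\,dy'\Bigr)\,
\no{\exp\Bigl(s\sum_{r\ne0}\alpha^s_{-r}\int e^{ry}\nu^s\,dy\Bigr)}.
$$
Its matrix elements are real analytic in the endpoints, and the homogeneous terms of their Taylor series lie in $\PP$. With $x=e^X$, we have
$$
\Phi(X+\eps C)=e^W\Phi_0,\qquad \Phi_0=\no{\exp\Bigl(\eps\sum_{s,r}s\,\alpha^s_{-r}x^r\hat\nu^s(r)\Bigr)}.
$$
For $y>0$, we have $\sum_{r>0}re^{-ry}=y^{-2}-(\log S)''(y)$. Wick's theorem therefore gives
\begin{equation}\label{wick}
(\Theta\Phi)(C_1)\cdot(\Theta\Phi)(C_2)=(\Theta\Phi)(C_1\sqcup C_2)
\end{equation}
whenever $C_1$ lies to the right of $C_2$.

\begin{lemma}\label{comm}
Suppose that all lengths equal $\eps$, and let $F=e^{-kP_2^-/2\eps}\Phi$. Then $[R,F]=\CR F$. If there are no antirods, then $[M_+,\Phi]=\CL\Phi$.
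\end{lemma}

\begin{proof}
The operator $R$ is the integral of $-(2\pi\ii c)^{-1}e^{-k\zeta}(\Theta\Phi)(\Pi)\,d\zeta$ around the cylinder $\mathbb C/2\pi\ii\mathbb Z$. Take $C$ and $\eps$ close to $0$. The two products of $(\Theta\Phi)(\Pi)$ with $\Phi(C)$ converge on opposite ends of the cylinder. They continue to the same holomorphic function of $\zeta$ outside a small disc about $0$, and near this disc the function is given by \eqref{wick}. So the commutator is the integral around the disc, which is $\CR F$.

For the second formula, take first a single rod of length $\delta$. Write $u_r=\alpha^+_{-r}e^{rX}$, $\varsigma_r=2\sinh(r\delta/2)$ and $\gamma_r=\cosh(r\delta/2)$. Then $\Theta\Phi=\delta^{-1}S(\delta)^cV$, where $V=\no{\exp\sum_r\varsigma_ru_r/r}$. For $r>0$,
$$
\frac12\sum_{0<r'<r}\varsigma_{r'}\varsigma_{r-r'}=r\gamma_r-\frac{\varsigma_r}2\coth\frac\delta2.
$$
At $\delta=\eps$, the single and double contractions with the cubic term of $M_+$, and the contractions with its quadratic term, give in turn
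$$
[M_+,V]=\no{\Bigl(\frac12\sum_{r,r'}\varsigma_{r+r'}u_ru_{r'}-c\sum_r\Bigl(r\gamma_r-\frac{\varsigma_r}2\coth\frac\delta2\Bigr)u_r+(1+c)\sum_r\Bigl(r\gamma_r-\frac{\varsigma_r}\delta\Bigr)u_r\Bigr)V}.
$$
Since $\varsigma_{r+r'}=\varsigma_r\gamma_{r'}+\gamma_r\varsigma_{r'}$, this equals
$$
\p_X\Bigl(\p_\delta+\frac c2\coth\frac\delta2-\frac{1+c}\delta\Bigr)V.
$$
In other words, $[M_+,\Theta\Phi]=\p_X\p_\delta(\Theta\Phi)$. For several disjoint rods, the result follows from \eqref{wick}, the Leibniz rule and Lemma~\ref{L}. The general case follows by analytic continuation.
\end{proof}

\begin{theorem}\label{heis}
Let $\mu$ be a nonzero integer, and let $z=\mu/\omega_s$. Then
$$
\Psi\alpha^s_{-\mu}\Psi^{-1}=\frac1{\eps z}\,[x^\mu]\sum_{\beta=0}^\infty\frac{(Qz^2x^{-k})^\beta}{\beta!\,(1+sz)_\beta}\,
\E_{N_+,N_-}\bigl[e^{W-k\eps\int y\nu^-dy}\,\Phi_0\bigr],
$$
where $N_s=sz+\beta$ and $N_{-s}=\beta$.
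\end{theorem}

\begin{proof}
The substitution $\alpha^\pm\mapsto-\alpha^\mp$, $\omega_\pm\mapsto-\omega_\mp$, $c\mapsto-c$ preserves the equations of Proposition~\ref{rubber}. By the symmetry of $\E$, and since $\int y\nu^+dy=\int y\nu^-dy$ under $\E$, we may assume that $s=+$. Write the right-hand side as $G=\sum_\beta Q^\beta G_\beta$. Identities between functions of configurations may be averaged when $z$ is a positive integer, and the results extend to all $z$ by Proposition~\ref{poly}.

The operator $G_0=\alpha^+_{-\mu}+O(\eps)$ involves only the $\alpha^+_r$. By Lemma~\ref{comm} and \eqref{loop} with $N_-=0$,
$$
[M_+,G_0]=\frac\mu z\,\p_\eps G_0=\omega_+\p_\eps G_0.
$$
By \eqref{epseq}, it follows that $G_0=\Psi\alpha^+_{-\mu}\Psi^{-1}|_{Q=0}$.

Now apply \eqref{transport} to the function $F$ of Lemma~\ref{comm}. On $X+\eps C$, it equals $x^{-k\beta}e^{W-k\eps\int y\nu^-dy}\Phi_0$, and $\DD_-F=[L^-,F]-k\beta F$. Since $\mu/z-k=\omega_-$, we obtain
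$$
\omega_-Q\p_QG+[L^-,G]=Q[R,G].
$$
By \eqref{Qeq}, the operator $\Psi\alpha^+_{-\mu}\Psi^{-1}$ satisfies the same equation. The eigenvalues of $\operatorname{ad}L^-$ are integers, while $\omega_-$ is an indeterminate. Hence a solution is determined by its value at $Q=0$.
\end{proof}

\section{Multipoint series in all degrees}

By a \emph{cap}, we mean one of the pairs $(\CP^2,D_0)$ or $(\mathbb F_k,D_0)$, where we now allow $D_0^2=k\in\{-1,0,1\}$. Let $\omega$ be the normal bundle of $D_0$, and let $e$ be the degree of a map along $D_0$. In the ruled case, we record the degree $\beta$ over $B$ by $Q^\beta$. For $\CP^2$, we set $Q=1$.

A connected relative map with $n$ marked points and $\ell$ relative points has virtual dimension
\begin{equation}\label{dim}
g-1+n+\ell+\begin{cases}e+(2-k)\beta&\text{for $\mathbb F_k$},\\2e&\text{for $\CP^2$}.\end{cases}
\end{equation}
Thus there are no unmarked contributions for $\CP^2$. For $\mathbb F_k$, there is the class of the fibre, which contributes only in genus 0 because $\lambda_g^2=0$. If $k=1$, there is also the class $D_\infty$, which contributes a scalar. Up to this scalar, the series of unmarked maps is
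$$
\Omega=\exp\bigl(-(\alpha^+_{-1}-\alpha^-_{-1})/c\eps\bigr)\quad\text{for $\mathbb F_k$},\qquad\Omega=1\quad\text{for $\CP^2$}.
$$

Let $p_1,\dots,p_n$ be fixed points not on $D_0$, and give the $i$th marked point the insertion
$$
-c\eps z_i^2\,\frac{\ev_i^*[p_i]}{1-z_i\psi_i}.
$$
We include the unstable terms as degree 0 components. Up to the same scalar, the series of the cap is then $\Omega\,\mathsf c[z_1,\dots,z_n]$, where $\mathsf c$ counts the maps all of whose components are marked. Define
$$
\CA(p,z)=[x^0]\sum_{\jj:\,j_0=0}Q^{j_-}\,\E\bigl[I_\jj(p,z,x)\,\Phi_0\bigr].
$$

\begin{proposition}\label{cap}
In the region $|z_1|\ll\dots\ll|z_n|\ll1$,
$$
\mathsf c[z_1,\dots,z_n]=\CA(p_n,z_n)\cdots\CA(p_1,z_1)\,1.
$$
\end{proposition}

\begin{proof}
Write $p=p_n$ and $z=z_n$. We must show that
\begin{equation}\label{step}
\mathsf c[z_1,\dots,z_{n-1},z]=\CA(p,z)\,\mathsf c[z_1,\dots,z_{n-1}].
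\end{equation}
Extract the coefficient of a monomial in $z_1,\dots,z_{n-1}$, $\eps$, $Q$ and the $\alpha^\pm_{-r}$. By localization, the left-hand side becomes a rational function of $z$. Its denominator is a product of factors $z$ and $j+vz$, where $j>0$ and $v$ is a tangent weight at $p$. By \eqref{dim}, each coefficient of $\mathsf c[z_1,\dots,z_{n-1}]$ in the $z_i$ has bounded degree in the Fock space. Hence only finitely many $\jj$ contribute to the right-hand side, and it too is rational in $z$. It suffices to check \eqref{step} at infinitely many values of $z$.

Choose $s$ such that $p\in D_s$, taking $s=+$ if $p=o$. The tangent weight of $D_s$ at $p$ is $-\omega_s$. Let $z=-\mu/\omega_s$, where $\mu$ is a positive integer. The relative localization formula \cite{GV} expresses the series of the cap as $\Psi V[z_1,\dots,z_n]$, where $V$ is the sum over fixed maps to the unexpanded surface. In $V$, a cover of $D_s$ of degree $\mu$ acts at the vertex over $p$ as the insertion
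$$
\alpha^s_{-\mu}\cdot\frac s\mu\cdot\frac{z^\mu}{\mu!}\cdot\rho\cdot\frac{z\,[p]}{1-z\psi}.
$$
Here $\rho=1$ in the ruled case. If $p=o$, the pullback of the normal bundle of $D_+$ has sections of weights $1+j/z$, $0\le j\le\mu$, and so $\rho=z^\mu/(1+z)_\mu$. Our unstable terms are the usual conventions for unstable vertices. Comparing with the insertion at the last marked point, we see that
$$
V[z_1,\dots,z_{n-1},z]=\frac{\eps z\,\mu!}{\rho\,z^\mu}\,\alpha^s_\mu\,V[z_1,\dots,z_{n-1}].
$$
So the last point acts on $\mathsf c$ by $\eps z\,\mu!\,\rho^{-1}z^{-\mu}\,\Omega^{-1}\Psi\alpha^s_\mu\Psi^{-1}\Omega$, which we evaluate by Theorem~\ref{heis}.

In the ruled case, $\Omega^{-1}\Phi_0\Omega=e^{\hat\nu(-1)/x}\Phi_0$ and $\mu=zD_\infty|_p$. We have
$$
\frac{\mu!}{z^\mu}\,x^\mu e^{\hat\nu(-1)/x}=\sum_{j_\infty\in\mathbb Z}\frac{(z/x)^{j_\infty}}{(1+\mu)_{j_\infty}}\Bigl(\frac{\hat\nu(-1)}z\Bigr)^{\mu+j_\infty},
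$$
and the operator is $\CA(p,z)$, with $j_\pm=\beta$.

If $p=o$, then $\mu=zD_-|_o$ and $z+\mu=zD_+|_o$. Putting $\beta=\mu+j$, we have
$$
\frac{\mu!\,(1+z)_\mu}{z^{2\mu}}\,x^\mu\cdot\frac{(z^2/x)^\beta}{\beta!\,(1+z)_\beta}=\frac{(z^2/x)^j}{(1+\mu)_j\,(1+z+\mu)_j}.
$$
The operator is again $\CA(p,z)$, this time with $j_\pm=j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Degenerate $\Sigma$ to the normal cone of $D_0$. The special fibre is the union of the cap $(\Sigma,D_0)$ and a ruled cap with $-k$ in place of $k$. The points $p_1,\dots,p_{n_0}$ specialize to the second cap, whose series we denote by $\Omega'\mathsf c'$. The contraction of $\Omega'^*$ with $\Omega$ is trivial, because the terms $s=+$ and $s=-$ cancel. After division by the series of unmarked maps, the degeneration formula gives
\begin{equation}\label{glue}
\prod_iz_i^2\sum_{P}\prod_{A\in P}(-c\eps^2)^{|A|-1}\CF[z_A]
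=\bigl(\Omega'\mathsf c'[z_1,\dots,z_{n_0}],\,\Omega\,\mathsf c[z_n,\dots,z_{n_0+1}]\bigr)
\end{equation}
in each degree $d$. Here $P$ runs over the partitions of $\{1,\dots,n\}$, and $d$ is distributed among the parts in all ways.

Substitute Proposition~\ref{cap} on both sides of the pairing. The adjoint of $\Phi_0$ is obtained by reflecting the configuration and inverting $x$. Since $\E$ is invariant under reflection, the adjoint of the operator $\CA$ of the second cap is
$$
[x^0]\sum_{\jj:\,j_\infty=0}Q^{j_-}\E[I_\jj\Phi_0],
$$
written in terms of the divisors of $\Sigma$. Now move $\Omega'^*$ to the right and $\Omega$ to the left. The first multiplies $\Phi_0$ by $e^{x_i\hat\nu_i(1)}$ for each $i>n_0$, which supplies the terms with $j_0>0$. In the ruled case, the second multiplies $\Phi_0$ by $e^{\hat\nu_i(-1)/x_i}$ for each $i\le n_0$, which supplies the terms with $j_\infty>0$. By Wick's theorem, the vacuum expectation of the $n$ operators $\Phi_0$ is $\prod_{i<i'}K_{ii'}$. Thus \eqref{glue} equals
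\begin{equation}\label{disc}
\sum_{\jj_1,\dots,\jj_n}[x_1^0\cdots x_n^0]\;\E\Bigl[\prod_iI_{\jj_i}(p_i,z_i,x_i)\prod_{i<i'}K_{ii'}\Bigr].
\end{equation}

In a given term, the degree along the divisor of gluing is $e=\sum_ij_{i\infty}+k\sum_{i>n_0}j_{i-}$. For $\mathbb F_k$, we have $D_\pm\cdot d=\sum_ij_{i-}$ and $D_\infty\cdot d=e-k\sum_{i>n_0}j_{i-}$. For $\CP^2$, we have $d=e+\sum_{i\le n_0}j_{i-}$. The constant term in the $x_i$ then determines $\sum_ij_{i0}$, and in both cases $\sum_i\jj_i=(D\cdot d)_D$.

We check that \eqref{disc} converges. Let $E_i$ be the sum of the exponents of $x_1,\dots,x_i$ in the factors $I_{\jj}$. A term vanishes unless all $E_i\ge0$, and unless $j_{iD}\ge0$ whenever $p_i\notin D$. The identity
$$
D_0\cdot d=E_{n_0}+\sum_{i\le n_0}(j_{i\infty}+kj_{i-})+\sum_{i>n_0}j_{i0}
$$
bounds each summand on its right. In the ruled case, the $j_{i-}$ are also bounded by $D_\pm\cdot d$. Hence, at a fixed power of $\eps$, a term is a Laurent series with bounded poles, multiplied by
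$$
\prod_{i<n_0}(z_i/z_{i+1})^{E_i}\prod_{n_0<i<n}(z_{i+1}/z_i)^{aE_i},
$$
where $a=2$ for $\CP^2$ and $a=1$ otherwise. So each coefficient is a finite sum.

Finally, expand $\prod_{i<i'}(1+(K_{ii'}-1))$ as a sum over graphs. The average and the constant term both factor over the connected components of a graph. Comparing \eqref{glue} with \eqref{disc}, we obtain the theorem by induction on $n$.
\end{proof}

We conclude with two examples. For the untwisted theory of $\CP^1$, we have $c=-1$ and $N_-=0$. The operator $\CL_+$ is then independent of $\eps$. By Lemma~\ref{L}, evaluation at the single interval $[-z/2,z/2]$ solves \eqref{loop}, and so it equals $\E_{z,0}$. The ingredients of Theorem~\ref{main} become elementary:
\begin{gather*}
\E[I_\jj]=\frac{x^{j_0-j_\infty}z^{j_0+j_\infty}\,S(\eps z)^{N_0+N_\infty-1}}{(1+zD_0|_p)_{j_0}(1+zD_\infty|_p)_{j_\infty}},\qquad
K_{ii'}=\prod_\pm\frac{x_i-x_{i'}e^{\pm\eps(z_i-z_{i'})/2}}{x_i-x_{i'}e^{\pm\eps(z_i+z_{i'})/2}}.
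\end{gather*}
For $n=1$, the series \eqref{old} is $z^{-2}S(\eps z)^{tz-1}$. Its first two coefficients in $t$ agree with the one-point formulas of \cite{GOP}.

For $\CP^2$ and $n=1$, the sum in Theorem~\ref{main} has a single term, in which $N_D=zD|_p+d$. Equation \eqref{loop} gives
$$
\E\Bigl[\int y^2\nu\,dy\Bigr]=\frac{z\bigl(cz+(1-cz)(N_++N_-)\bigr)}{12},\qquad
\E\Bigl[\Bigl(\int y\nu^-dy\Bigr)^2\Bigr]=\frac{(1-cz)N_+N_-}{12}.
$$
If $e_1$ and $e_2$ are the elementary symmetric functions of $N_+$, $N_-$ and $N_0$, it follows that
$$
\CF^d[z]=\frac{z^{3d-2}}{\prod_D(1+zD|_p)_d}\Bigl(1+\frac{\eps^2}{24}\bigl(cz\,e_1+(1-cz)\,e_2\bigr)+O(\eps^4)\Bigr),
$$
where the product is over the three toric lines. In particular, $\langle\tau_{3d-1}(\mathrm{pt})\rangle_{1,d}=d(d-1)/(8\,d!^3)$, in agreement with the genus 1 topological recursion relation.

\end{document}
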